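\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Hodge numbers of diffeomorphic Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct diffeomorphic Calabi--Yau manifolds with finite fundamental group and different Hodge numbers in every dimension $n\geq 12$. Of the roughly $n^2/4$ independent linear combinations of Hodge numbers, fewer than $8n$ are diffeomorphism invariants of such manifolds. We also solve Hirzebruch's problem on the topological invariance of Hodge numbers for flat projective manifolds, and for manifolds with $c_1=0$ of dimension at most six.
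\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are complex. By a \textit{Calabi--Yau $n$-fold} we mean a smooth connected projective variety $Y$ of dimension $n$ with
\[
\omega_Y\cong \mathcal{O}_Y,\qquad h^{p,0}(Y)=0 \quad \textup{for } 0<p<n .
\]
Simple connectivity is not part of the definition. When $n\leq 4$, the Hodge numbers of $Y$ are determined by its Betti numbers. For $n=4$ this uses the Riemann--Roch identity $e(Y)=6(8+h^{1,1}-h^{2,1}+h^{3,1})$.

In 1954 Hirzebruch asked whether the Hodge and Chern numbers of an algebraic variety are topological invariants \cite[Problem 31]{H}. For arbitrary projective manifolds, the linear combinations which are invariant were determined by Kotschick \cite{K} and by Kotschick and Schreieder \cite{KS}. In particular, a combination of Hodge numbers is preserved by all orientation-preserving diffeomorphisms if and only if it is a combination of the Betti numbers and the signature. The examples which exclude the other combinations are built from surfaces of general type, so they do not decide the question when $c_1=0$. Diffeomorphic Calabi--Yau threefolds need not be deformation equivalent \cite{Gr}, but their Hodge numbers agree. We know of no earlier pair of diffeomorphic Calabi--Yau manifolds whose Hodge numbers differ.

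Our first result gives a negative answer to Hirzebruch's question for the Hodge numbers of Calabi--Yau manifolds.

\begin{thm}\label{main}
Let $n\geq 12$. There is a closed oriented smooth manifold with finite fundamental group which underlies $\lfloor n/4\rfloor-1$ Calabi--Yau $n$-folds with pairwise different values of $h^{n-7,1}$.
\end{thm}

When $n=12$, we obtain two free quotients $Y$ and $Y'$ of the product of a generalized Kummer sixfold and three K3 surfaces. They are diffeomorphic, and
\[
h^{5,1}(Y')=h^{5,1}(Y)-8,\qquad h^{3,3}(Y')=h^{3,3}(Y)+16 .
\]

Modulo Hodge symmetry and Serre duality, the rational linear combinations of the Hodge numbers of $n$-folds form a vector space of dimension $\lfloor (n+2)^2/4\rfloor$. We call a combination \textit{invariant} on a class of varieties if it takes the same value on any two members which are related by an orientation-preserving diffeomorphism. In high dimension very few combinations are invariant.

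\begin{thm}\label{almost}
Consider the class of Calabi--Yau $n$-folds with finite fundamental group.
\begin{enumerate}
\item If $p,q\geq 2$ and $9\leq p+q\leq n-7$, then $h^{p,q}$ is not invariant.
\item The invariant combinations form a space of dimension less than $8n$.
\end{enumerate}
\end{thm}

The Betti numbers give $n+1$ independent invariant combinations, so the bound in (2) has the correct order of growth.

When we only require $c_1=0$ in rational cohomology, the answer is more precise. Write $\chi^p=\sum_q(-1)^qh^{p,q}$. A projective manifold is \textit{flat} if it is the quotient of an abelian variety by a free action of a finite group. All $\chi^p$ vanish on such a manifold.

\begin{thm}\label{flat}
Let $L$ be a linear combination of the Hodge numbers of $n$-folds.
\begin{enumerate}
\item $L$ is invariant on flat projective $n$-folds if and only if it is a linear combination of the Betti numbers and the $\chi^p$.
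\item If $L$ is invariant on projective $n$-folds with $c_1=0$, then it is a linear combination of the Betti numbers and the $\chi^p$. The converse holds for $n\leq 6$.
\end{enumerate}
\end{thm}

Three questions are not settled here. Our examples are not simply connected, and the simply connected case remains open. We do not know whether diffeomorphic Calabi--Yau $n$-folds can have different Hodge numbers for $5\leq n\leq 11$. Nor do we know whether the $\chi^p$ are invariant on manifolds with $c_1=0$ for $n\geq 7$.

The diffeomorphisms come from replacing some factors of a product by their complex conjugates before taking a quotient. This device is familiar from varieties isogenous to a product \cite{C}. Here the conjugation is induced by a homeomorphism of an abelian surface which respects the group law; such homeomorphisms are also used to compare Kummer constructions in \cite{S}. The difficulty is to keep the action free, and to eliminate all holomorphic forms of intermediate degree, for both complex structures at once. For this we use an Enriques manifold of index $4$, due to Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS} and to Oguiso and Schr\"oer \cite{OS}, together with Lieberman's involution on a Kummer surface (see \cite{MN}).

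The quotients are constructed in Section 2. Theorems \ref{main} and \ref{almost} are then proven in two steps.\\
{\bf Step 1.} Show that the oriented diffeomorphism type of the quotient does not change when an automorphism of order $4$ is inverted on some of the Kummer surfaces.\\
{\bf Step 2.} Compute the lowest degree terms of the resulting change in the Hodge polynomial.

Theorem \ref{flat} is proven in Section 6.

\section{The geometry of the Kummer factors}
For an automorphism $f$ of finite order of a smooth projective variety $X$, we set
\[
t_X(f)=\sum_{p,q}\tr\big(f^*\,|\,H^{p,q}(X)\big)\,u^pv^q\in\C[u,v].
\]
The Hodge polynomial of $X$ is $h(X)=t_X(\id)$. If $X$ comes with an involution which commutes with $f$, then $t_X^{\pm}(f)$ denotes the same sum taken on the $\pm1$-eigenspace of the involution. Complex conjugation and real parts of polynomials are taken coefficientwise. Thus $t_X(f^{-1})=\overline{t_X(f)}$.

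Let $E=\C/\Z[i]$, and let $A=E\times E$ with coordinates $(x,y)$. The $2$-torsion point $a=(1+i)/2\in E$ is nonzero and satisfies $ia=\bar a=a$.

We first consider the generalized Kummer sixfold $K$, which is the fiber over $0$ of the addition map $\mathrm{Hilb}^4(A)\to A$. By \cite{B}, it is smooth, projective and simply connected. Its algebra of holomorphic forms has the basis $1,\sigma_K,\sigma_K^2,\sigma_K^3$, where $\sigma_K$ is the symplectic form induced by $dx\wedge dy$. The next lemma is contained in \cite{BNS,OS}, and we include the short proof.

\begin{lem}\label{K}
The map $(x,y)\mapsto(x+\frac14,\ iy+\frac14)$ induces an automorphism $\varphi$ of $K$ which generates a free action of $\Z/4$. It satisfies $\varphi^*\sigma_K=i\sigma_K$.
\end{lem}

\begin{proof}
The map has order $4$ and multiplies $dx\wedge dy$ by $i$. It sends a $0$-cycle of degree $4$ with sum zero to another such cycle, so it preserves $K$. Its square
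\[
(x,y)\mapsto\Big(x+\frac12,\ -y+\frac{1+i}{4}\Big)
\]
acts freely on $A$. Hence the cycle of a subscheme fixed by $\varphi^2$ is a sum of two orbits of this involution. The $y$-coordinates of each orbit add up to $(1+i)/4$, so those of the cycle add up to $a\neq0$. Therefore $\varphi^2$ has no fixed point on $K$, and neither do $\varphi$ and $\varphi^3$.
\end{proof}

Next let $S$ be the Kummer K3 surface of $A$, \textit{i.e.} the minimal resolution of $A/\pm1$, with the form $\sigma_S$ induced by $dx\wedge dy$. The maps
\[
\iota(x,y)=(-x+a,\ y+a),\qquad \psi(x,y)=(ix,\ y)
\]
commute with $-1$ and with each other. They induce commuting automorphisms of $S$, for which we keep the same names. We have $\iota^2=\psi^4=\id$, $\iota^*\sigma_S=-\sigma_S$ and $\psi^*\sigma_S=i\sigma_S$. The signs in $t_S^\pm$ refer to $\iota$.

\begin{lem}\label{S}
\begin{enumerate}
\item The involution $\iota$ acts freely on $S$.
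\item We have $t_S^+(\psi^s)=t_S^+(\psi^{-s})$ for all $s\in\Z/4$.
\item The polynomials $P_s=t_S^-(\psi^s)$ are
\begin{align*}
P_0&=u^2+10uv+v^2, & P_1&=4uv+i(u^2-v^2),\\
P_2&=-u^2+6uv-v^2, & P_{-1}&=4uv-i(u^2-v^2).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Since $a\neq0$, neither $\iota(z)=z$ nor $\iota(z)=-z$ has a solution $z\in A$. This proves (1).

The $\iota$-invariant cohomology is a sum of spaces of type $(p,p)$, each defined over $\mathbb{R}$. The traces of $\psi^s$ on these spaces are real, which proves (2).

The space $H^2(S,\C)$ is the direct sum of $H^2(A,\C)$ and the permutation representation $\C[A[2]]$ spanned by the exceptional curves. The anti-invariant part of $H^2(A,\C)$ has the basis
\[
dx\wedge dy,\quad dx\wedge d\bar y,\quad d\bar x\wedge dy,\quad d\bar x\wedge d\bar y .
\]
The eigenvalues of $\psi^*$ on it are $i,i,-i,-i$. On $A[2]$, the map $\psi^s$ has $16$ fixed points if $s$ is even and $8$ if $s$ is odd, while $\psi^s\iota$ has none. So the trace of $\psi^s$ on the anti-invariant part of $\C[A[2]]$ is $8$ if $s$ is even and $4$ if $s$ is odd. Adding the two contributions gives (3).
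\end{proof}

\begin{definition}\label{data}
Let $Z$ be a simply connected Calabi--Yau manifold of dimension $m\geq2$, with volume form $\Omega$. Let $\tau$ and $\rho$ be commuting automorphisms of $Z$ such that
\[
\tau^2=\rho^4=\id,\qquad \tau^*\Omega=-\Omega,\qquad \rho^*\Omega=i^c\,\Omega
\]
for some $c\in\Z/4$. A vector $s=(s_1,\dots,s_k)\in(\Z/4)^k$ is \textit{admissible} if
\[
s_1+\dots+s_k+c= 1\quad\textup{in }\Z/4 .
\]
For such a vector, consider the following commuting automorphisms of $K\times S^k\times Z$:
\begin{align*}
g_s&=(\varphi,\ \psi^{s_1},\dots,\psi^{s_k},\ \rho),\\
\iota_j&=(\id,\ \id,\dots,\iota,\dots,\id,\ \tau)\qquad (1\leq j\leq k),
\end{align*}
where $\iota$ acts on the $j$-th copy of $S$. They generate a group $\Gamma_s\cong\Z/4\times(\Z/2)^k$, and we define
\[
Y_s=(K\times S^k\times Z)/\Gamma_s .
\]
The signs in $t_Z^\pm$ refer to $\tau$.
\end{definition}

\begin{prop}\label{CY}
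The quotient $Y_s$ is a Calabi--Yau manifold of dimension $6+2k+m$ with fundamental group $\Gamma_s$.
\end{prop}

\begin{proof}
Consider an element $g_s^r\prod_{j\in J}\iota_j$ of $\Gamma_s$. If $r\neq0$ in $\Z/4$, it has no fixed point on $K$ by Lemma \ref{K}. If $r=0$ and $j\in J$, it has no fixed point on the $j$-th copy of $S$ by Lemma \ref{S}. So the action is free. The product is projective and simply connected, hence $Y_s$ is smooth and projective with fundamental group $\Gamma_s$.

Let $\sigma_j$ be the form $\sigma_S$ on the $j$-th copy of $S$. The holomorphic forms on the product have a basis of eigenvectors for $\Gamma_s$,
\[
\sigma_K^{b}\wedge\sigma_1^{\epsilon_1}\wedge\dots\wedge\sigma_k^{\epsilon_k}\wedge\Omega^{\epsilon},\qquad 0\leq b\leq3,\quad \epsilon_j,\epsilon\in\{0,1\}.
\]
Such a form is invariant under $\iota_j$ exactly when $\epsilon_j=\epsilon$. Suppose this holds for all $j$. By admissibility, $g_s$ then multiplies the form by $i^{b+\epsilon}$. So the only invariant forms in the basis are $1$ and the form with $b=3$ and $\epsilon=1$. The latter has top degree and vanishes nowhere.
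\end{proof}

\section{Step 1}
\begin{prop}\label{diffeo}
Let $s$ and $s'$ be admissible vectors for the same triple $(Z,\tau,\rho)$, and assume that $s'_j=\pm s_j$ for every $j$. Then there is an orientation-preserving diffeomorphism $Y_s\to Y_{s'}$.
\end{prop}

\begin{proof}
The map $(x,y)\mapsto(\bar x,\bar y)$ is an antiholomorphic automorphism of the group $A$. It commutes with $-1$ and preserves $A[2]$, so it lifts to an antiholomorphic involution $\kappa$ of $S$. Since $S$ has even complex dimension, $\kappa$ preserves the orientation. Using $\bar a=a$, we find
\[
\kappa\iota=\iota\kappa,\qquad \kappa\psi=\psi^{-1}\kappa .
\]
Let $\Phi$ be the diffeomorphism of $K\times S^k\times Z$ which is $\kappa$ on the $j$-th copy of $S$ whenever $s_j'\neq s_j$, and the identity on all other factors. Then $\Phi\iota_j=\iota_j\Phi$ for all $j$, and $\Phi g_s=g_{s'}\Phi$. Hence $\Phi$ descends to the quotients.
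\end{proof}

\section{Relations among Hodge polynomials}
The effect of the change of complex structure in Step 1 is given by the following formula.

\begin{prop}\label{difference}
For $s$ and $s'$ as in Proposition \ref{diffeo}, we have
\begin{equation}\label{delta}
h(Y_s)-h(Y_{s'})=\frac12\re\Big\{t_K(\varphi)\cdot t_Z^-(\rho)\cdot\Big(\prod_{j=1}^kP_{s_j}-\prod_{j=1}^kP_{s'_j}\Big)\Big\}.
\end{equation}
\end{prop}

\begin{proof}
By the K\"unneth formula, the part of $H^*(K\times S^k\times Z)$ which is invariant under all $\iota_j$ is
\[
H^*(K)\otimes\Big(\big(H^*(S)^+\big)^{\otimes k}\otimes H^*(Z)^+\ \oplus\ \big(H^*(S)^-\big)^{\otimes k}\otimes H^*(Z)^-\Big).
\]
Averaging over the powers of $g_s$, we obtain
\[
h(Y_s)=\frac14\sum_{r\in\Z/4}t_K(\varphi^r)\Big(t_Z^+(\rho^r)\prod_jt_S^+(\psi^{rs_j})+t_Z^-(\rho^r)\prod_jP_{rs_j}\Big).
\]
The first term in the bracket is the same for $s$ and $s'$ by Lemma \ref{S} (2). For even $r$ we have $rs_j=rs_j'$, so the second term is the same as well. The terms with $r=1$ and $r=3$ are complex conjugate, and (\ref{delta}) follows.
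\end{proof}

The constant term of $t_K(\varphi)$ is $1$. This is all we will use about it.

We also recall the Hodge ring of \cite{KS}, with rational coefficients. Let $\HH_n$ be the space of polynomials $\sum_{0\leq p,q\leq n}h^{p,q}u^pv^q$ over $\Q$ with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. A linear combination of Hodge numbers is an element of the dual space. Multiplication of polynomials makes $\HH=\bigoplus_n\HH_n$ a graded ring. An element of $\HH_n$ is determined by its homogeneous components of degree $r\leq n$ in $u,v$, and these are arbitrary symmetric forms. Hence
\begin{equation}\label{dimH}
\dim\HH_n=\sum_{r=0}^n\big(\lfloor r/2\rfloor+1\big)=\big\lfloor (n+2)^2/4\big\rfloor .
\end{equation}
Set
\[
\sfE=(1+u)(1+v)\in\HH_1,\qquad \sfD=1+uv-\tfrac12(u+v)\in\HH_1,\qquad \sfG=(u-v)^2\in\HH_2 .
\]

\begin{lem}[{\cite{KS}}]\label{ring}
The ring $\HH$ is the polynomial ring $\Q[\sfE,\sfD,\sfG]$. The subspace of $\HH_n$ on which all Betti numbers and all $\chi^p$ vanish is $\sfE\,\sfG\,\HH_{n-3}$.
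\end{lem}

\begin{proof}
The elements $(1+uv)^{\alpha}(u+v)^{\beta}(uv)^{\gamma}$ with $\alpha+\beta+2\gamma=n$ lie in $\HH_n$. Their lowest degree forms $(u+v)^\beta(uv)^\gamma$ are a basis of the symmetric polynomials of degree at most $n$. So these elements are a basis of $\HH_n$, and the first claim follows by a change of generators.

The Betti numbers are the coefficients of the specialization $u=v$. It kills $\sfG$ and is injective on each graded piece of $\Q[\sfE,\sfD]$. The $\chi^p$ are the coefficients of the specialization $v=-1$. It kills $\sfE$ and is injective on each graded piece of $\Q[\sfD,\sfG]$, because $\sfD\mapsto\frac32(1-u)$ and $\sfG\mapsto(1+u)^2$. Thus the two kernels are the ideals $(\sfG)$ and $(\sfE)$, whose intersection is $(\sfE\,\sfG)$.
\end{proof}

\section{Step 2}
We now choose the last factor $Z$. In each case it is a smooth ample anticanonical divisor of dimension $m\geq2$ in a Fano manifold. By the Lefschetz hyperplane theorem it is a simply connected Calabi--Yau manifold, and its cohomology in degrees less than $m$ is that of the ambient space. The action of an automorphism on $\Omega$ is read off from the Poincar\'e residue.

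\begin{proof}[Proof of Theorem \ref{main}]
Write $n=6+2k+m$ with $m\in\{2,3\}$, so that $k=\lfloor n/2\rfloor-4\geq2$. Let $Z$ be the smooth hypersurface
\[
x_0^4+x_1^4+x_2^4+x_3^4=0\qquad\textup{or}\qquad x_0^4x_1+x_1^5+x_2^5+x_3^5+x_4^5=0,
\]
according to the value of $m$. The automorphism $\theta$ which multiplies $x_0$ by $i$ satisfies $\theta^*\Omega=i\Omega$. We take $\tau=\theta^2$ and $\rho=\theta^{1-k}$, so that $c=1-k$. The involution $\tau$ acts trivially outside the middle cohomology. Hence $t_Z^-(\rho)$ is homogeneous of degree $m$, and
\begin{equation}\label{tZ}
t_Z^-(\rho)\equiv i^{1-k}u^m \pmod v.
\end{equation}

For each even $j$ with $0\leq j\leq k$, let $s(j)$ be the vector with $k-j$ entries $1$ and $j$ entries $-1$. It is admissible, since $k-2j+c=1$ in $\Z/4$. By Propositions \ref{CY} and \ref{diffeo}, the varieties $Y_{s(j)}$ are Calabi--Yau $n$-folds with finite fundamental group and the same underlying oriented manifold. There are $\lfloor k/2\rfloor+1=\lfloor n/4\rfloor-1$ of them.

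Since $j$ is even, Lemma \ref{S} (3) gives
\begin{equation}\label{expand}
P_1^{k-j}P_{-1}^{j}\equiv i^ku^{2k}+4i^{k-1}(k-2j)\,u^{2k-1}v \pmod{v^2}.
\end{equation}
In (\ref{delta}) the factor multiplying $t_K(\varphi)$ is homogeneous of degree $2k+m=n-6$. So only the constant term of $t_K(\varphi)$ contributes to the coefficient of $u^{n-7}v$. By (\ref{tZ}) and (\ref{expand}),
\[
h^{n-7,1}(Y_{s(j)})-h^{n-7,1}(Y_{s(0)})=\frac12\re\big\{i^{1-k}\cdot(-8j)\,i^{k-1}\big\}=-4j .\qedhere
\]
\end{proof}

\begin{remark}
For $n=12$, the eigenvalues of $\rho=\theta^{-1}$ on $H^2(Z)^-$ are $\pm i$, and its trace on the $(1,1)$-part is real. Hence $t_Z^-(\rho)=-i(u^2-v^2)$. The component of degree $6$ of $h(Y_{s(2)})-h(Y_{s(0)})$ is therefore $-8uv(u^2-v^2)^2$, which gives the numbers in the introduction.
\end{remark}

For Theorem \ref{almost} we need involutions with anti-invariant cohomology in low degree.

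\begin{lem}\label{Z}
There is a simply connected Calabi--Yau $m$-fold $Z$ with an involution $\tau$, satisfying $\tau^*\Omega=-\Omega$, for which the lowest degree form of $t_Z^-(\id)$ is
\begin{enumerate}
\item $uv$, for any given $m\geq3$;
\item $4uv(u+v)$, for any given $m\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\tau$ exchange the first two factors of $\PP^1\times\PP^1\times\PP^{m-1}$. The invariant forms of multidegree $(2,2,m)$ are the pullbacks of the forms of bidegree $(2,m)$ on $\mathrm{Sym}^2(\PP^1)\times\PP^{m-1}$, so they have no common zero. By Bertini's theorem a general one defines a smooth divisor $Z$. The equation is invariant, while $\tau$ changes the sign of $dz_1\wedge dz_2$, where $z_1$ and $z_2$ are affine coordinates on the two lines. Thus $\tau^*\Omega=-\Omega$. In degrees at most $2$, the anti-invariant cohomology of $Z$ is spanned by the difference of the first two hyperplane classes.

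(2) Let $F\subset\PP^4$ be the Fermat cubic threefold, with equation $f=0$, and let $\tau$ exchange $x_0$ and $x_1$. It changes the sign of the form
\[
\Omega_0=\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_4 .
\]
The invariant quadrics include $(x_0\pm x_1)^2$ and $x_2^2,x_3^2,x_4^2$, so they have no common zero. Hence a general invariant form of bidegree $(2,m-1)$ defines a smooth anticanonical divisor $Z\subset F\times\PP^{m-2}$, and $\tau^*\Omega=-\Omega$.

In degrees at most $3$, the anti-invariant cohomology of $Z$ is $H^3(F)^-$. By \cite{Gri}, the space $H^{2,1}(F)$ is identified with the linear forms $\ell$ through the residue of $\ell\,\Omega_0/f^2$, and $H^{3,0}(F)=0$. The anti-invariant classes in $H^{2,1}(F)$ correspond to the invariant linear forms, which span a space of dimension $4$.
\end{proof}

Let $\Delta_n\subset\HH_n$ be the span of the differences $h(Y)-h(Y')$, where $Y$ and $Y'$ are Calabi--Yau $n$-folds with finite fundamental group related by an orientation-preserving diffeomorphism. The invariant combinations in Theorem \ref{almost} form the annihilator of $\Delta_n$.

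\begin{prop}\label{rows}
Let $8\leq r\leq n-7$, and let $M$ be a nonzero symmetric form of degree $r-8$ in $\Q[u,v]$. Then $\Delta_n$ contains an element whose lowest degree form is
\[
u^2v^2(u^2-v^2)^2\,M .
\]
\end{prop}

\begin{proof}
If $r$ is even, put $l=(r-8)/2$ and $m=n-r-4$, and take $(Z,\tau)$ from Lemma \ref{Z} (1). If $r$ is odd, put $l=(r-9)/2$ and $m=n-r-3$, and take $(Z,\tau)$ from Lemma \ref{Z} (2). In both cases $n=6+2(l+3)+m$. Let $w$ be the lowest degree form of $t_Z^-(\id)$.

For $0\leq e\leq l$, set $\rho=\tau^{e+1}$, so that $c=2e+2$. Consider the vectors
\[
s=(1,1,1,\underbrace{0,\dots,0}_{l-e},\underbrace{2,\dots,2}_{e}),\qquad
s'=(1,-1,-1,\underbrace{0,\dots,0}_{l-e},\underbrace{2,\dots,2}_{e}).
\]
Both are admissible, so $h(Y_s)-h(Y_{s'})\in\Delta_n$ by Propositions \ref{CY} and \ref{diffeo}. We have $t_Z^-(\rho)=(-1)^{e+1}t_Z^-(\id)$ and
\[
\re\big(P_1^3-P_1P_{-1}^2\big)=\re\big(P_1\cdot 2i(u^2-v^2)\cdot 8uv\big)=-16\,uv\,(u^2-v^2)^2 .
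\]
The polynomials $t_Z^-(\id)$, $P_0$ and $P_2$ are real. By (\ref{delta}), the lowest degree form of $h(Y_s)-h(Y_{s'})$ is therefore
\[
8(-1)^e\,w\cdot uv\,(u^2-v^2)^2\cdot P_0^{\,l-e}P_2^{\,e},
\]
which has degree $r$.

The forms $P_0$ and $P_2$ span the same space as $u^2+v^2$ and $uv$. So the products $P_0^{\,l-e}P_2^{\,e}$ are a basis of the symmetric forms of degree $2l$. Every symmetric form of degree $2l+1$ is $u+v$ times a symmetric form of degree $2l$. Taking linear combinations over $e$ finishes the proof in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
(1) We may assume $p\geq q$. Put $N=p+q-8\geq1$ and $b=q-2$, so that $0\leq b\leq N/2+2$. For a symmetric form $M=\sum_jM_ju^{N-j}v^j$, the coefficient of $u^pv^q$ in $u^2v^2(u^2-v^2)^2M$ is
\begin{equation}\label{coeff}
M_b-2M_{b-2}+M_{b-4},
\end{equation}
where $M_j=0$ outside $0\leq j\leq N$. If $b<2$, take $M_b=M_{N-b}=1$ and all other coefficients zero. Then (\ref{coeff}) equals $1$. If $b\geq2$, take $M_{b-2}=M_{N-b+2}=1$ and all other coefficients zero. Then at most one of $M_b$ and $M_{b-4}$ is nonzero, so (\ref{coeff}) equals $-1$ or $-2$. By Proposition \ref{rows}, the Hodge number $h^{p,q}$ does not vanish on $\Delta_n$.

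(2) For $n\leq14$ the bound follows from (\ref{dimH}). Assume $n\geq15$. Polynomials with linearly independent lowest degree forms are linearly independent, so Proposition \ref{rows} gives
\[
\dim\Delta_n\geq\sum_{r=8}^{n-7}\big(\lfloor r/2\rfloor-3\big).
\]
We subtract this from (\ref{dimH}). The terms with $r\leq7$ contribute $20$. Each term with $8\leq r\leq n-7$ contributes $4$. The last seven terms contribute at most $7(n-1)/2$. The codimension of $\Delta_n$ is thus at most
\[
20+4(n-14)+\tfrac72(n-1)<8n .\qedhere
\]
\end{proof}

\section{The flat case}
Let $\zeta=e^{2\pi i/3}$ and $E'=\C/\Z[\zeta]$. For integers $\alpha,\beta,\gamma\geq0$ with $\alpha+\beta+\gamma=n-1$, let $\Z/3$ act on $(E')^n$ as follows. The generator translates the first factor by $1/3$. It multiplies the next $\alpha$ factors by $\zeta$ and the next $\beta$ factors by $\bar\zeta$, and it fixes the last $\gamma$ factors. The action is free, so the quotient $T_{\alpha,\beta,\gamma}$ is a flat projective $n$-fold.

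\begin{lem}\label{T}
\begin{enumerate}
\item The oriented diffeomorphism type of $T_{\alpha,\beta,\gamma}$ depends only on $n$ and $\gamma$.
\item The differences $h(T_{\alpha,\beta,\gamma})-h(T_{\alpha',\beta',\gamma})$, taken over all $\gamma$, span $\sfE\,\sfG\,\HH_{n-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Complex conjugation on a factor $E'$ exchanges the multiplications by $\zeta$ and $\bar\zeta$. This gives the required diffeomorphisms, up to orientation. Conjugation on the first factor commutes with the action and reverses the orientation, so (1) follows.

For (2), put
\[
R=(1+\zeta u)(1+\bar\zeta v)=\sfD+\frac{\sqrt3}{2}\,i\,(u-v).
\]
With $d=\alpha+\beta$, averaging over $\Z/3$ gives
\[
h(T_{\alpha,\beta,\gamma})=\frac13\,\sfE^{\gamma+1}\big(\sfE^{d}+2\re(R^\alpha\bar R^\beta)\big).
\]
Fix $d$. The polynomials $R$ and $\bar R$ are algebraically independent, so the $\lfloor d/2\rfloor+1$ polynomials $\re(R^\alpha\bar R^\beta)$ with $\alpha\geq\beta$ are linearly independent. They lie in the graded piece $\Q[\sfD,\sfG]_d$, which has the same dimension. Each of them is congruent to $\sfD^d$ modulo $\sfG$. Their differences therefore span $\sfG\,\Q[\sfD,\sfG]_{d-2}$. Summing over $\gamma=n-1-d$ and using Lemma \ref{ring}, we obtain
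\[
\sum_{\gamma}\sfE^{\gamma+1}\,\sfG\,\Q[\sfD,\sfG]_{n-3-\gamma}=\sfE\,\sfG\,\HH_{n-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If $L$ is invariant on flat projective $n$-folds, it vanishes on $\sfE\,\sfG\,\HH_{n-3}$ by Lemma \ref{T}. By Lemma \ref{ring} it is then a combination of the Betti numbers and the $\chi^p$. The converse is clear, since the $\chi^p$ vanish on flat manifolds. This proves (1). It also proves the first claim of (2), since flat manifolds have $c_1=0$.

It remains to show that the $\chi^p$ are invariant on manifolds with $c_1=0$ when $n\leq6$. Consider the polynomial
\[
\Pi(y)=\sum_p(-1)^p\chi^p\,y^p ,
\]
which satisfies $y^n\Pi(1/y)=\Pi(y)$ by Serre duality. The values $\Pi(1)$ and $\Pi(-1)$ are the Euler characteristic and the signature. Since $c_1=0$, the value $\Pi(0)$ is the $\hat A$-genus. The identity of Libgober and Wood \cite{LW},
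\[
\sum_p(-1)^p\Big(p-\frac n2\Big)^2\chi^p=\frac{n}{12}\,c_n+\frac16\,c_1c_{n-1},
\]
shows that the second moment on the left is determined by the Euler characteristic.

Let $\Pi_0$ be the difference of these polynomials for two manifolds with $c_1=0$ related by an orientation-preserving diffeomorphism. It vanishes at $0$, so by symmetry its degree is at most $n-1$. The function $e^{-nz/2}\Pi_0(e^z)$ is even and vanishes to second order at $z=0$ by the above, together with its second derivative. Hence $\Pi_0$ has a zero of order at least $4$ at $y=1$. It also vanishes at $y=-1$. A nonzero $\Pi_0$ would thus have degree at least $6$, which forces $n\geq7$.
\end{proof}

\begin{remark}
In Proposition \ref{diffeo}, the varieties $Y_s$ and $Y_{s'}$ have the same universal cover. In particular they have the same Chern numbers. Their Hodge numbers differ only because the fundamental group has non-real characters, which complex conjugation permutes. A simply connected example would have to come from a different mechanism.
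\end{remark}

\end{document}
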